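# Total variation approximations for multivariate random walks conditioned on ruin: necessary and sufficient conditions and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a random walk in $\mathbb R^d$ conditioned to enter a distant union of half spaces against its drift. For continuous regularly varying increments, Blanchet and Liu approximated this law in total variation by a Markov chain with several tuning parameters. We treat arbitrary integrable increments and use an explicit mixture kernel with no parameters. It approximates the conditional law if and only if the one-big-jump formula for the ruin probability is asymptotically correct, and when it fails, so does every mixture scheme. Subexponential criteria and a non-asymptotic bound follow. Under regular variation of index $\alpha>1$, the error at level $b$ is $O(b^{-1/2})$ when the variance is finite, and $O(b^{1/\alpha-1})$ up to a slowly varying factor otherwise. Outside degenerate cases no mixture scheme has a smaller order of error. For generic targets we also find the best constant and a scheme that attains it.

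## 1. Introduction

This paper concerns the law of the whole path of a multidimensional random walk, conditioned on reaching a rare union of half spaces. In insurance, this is the ruin of a company with several lines of business. With heavy tails one expects the walk to evolve as usual until one increment carries it into the target. This suggests a Markov chain which, at each step, either makes an ordinary move or jumps into the target.

Blanchet and Liu [7, Theorem 1] justified a modified version of this chain for continuous, regularly varying increments. They enlarge the target, soften the jump and localize the dynamics. For each $\varepsilon>0$, they show that six parameters can be chosen so that the total variation error is eventually at most $\varepsilon$. We show that the unmodified chain suffices, determine exactly when it works, and find its rate of convergence.

In one dimension, the study of the path to ruin goes back to Asmussen and Klüppelberg [2]. Markovian approximations were given by Blanchet and Glynn [5], for the class $\mathcal S^*$ together with a domain of attraction condition. Blanchet and Liu [6] covered regularly varying tails and a class of concave cumulative hazard functions. Two-component mixtures originate in Dupuis, Leder and Wang [9]. The multivariate ruin *probability* was studied by Hult, Lindskog, Mikosch and Samorodnitsky [11] under regular variation, and by Samorodnitsky and Sun [16] for subexponential claims. For sums of a prescribed number of terms, total variation results appear in [1, 3, 18]. In particular, Berger, Birkner and Yuan [3] relate the distance to the share of probability carried by one big jump, and (5) below is an analogue for ruin. To our knowledge, neither a necessary and sufficient condition nor a sharp rate was available for the Markovian approximations, even when $d=1$.

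The proof in [7] bounds the second moment of a likelihood ratio by a Lyapunov function. We instead estimate the mass that the two laws have in common. This requires only a one-sided bound on the likelihood ratio, which convexity supplies without any smoothing. The lower bounds rest on one observation. Along a path, the jump probabilities of a mixture scheme have total mass at most one, whereas those demanded by the conditional law have a random total with mean one. We borrow the equilibrium identity that Foss, Korshunov and Zachary [10, Chapter 5] use to bound the maximum of a walk from below. Submartingales built from integrated tails were used by Denisov and Wachtel [8].

Section 2 contains the assumptions and results. Section 3 treats general increments, and Section 4 obtains the rate under regular variation. The Appendix collects the tail estimates needed there.

## 2. Problem setup and main results

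### 2.1. Problem setup

Let $X,X_1,X_2,\dots$ be i.i.d. integrable vectors in $\mathbb R^d$ with mean $\eta$. Put $S_0=0$, $S_n=X_1+\dots+X_n$ and $\Delta_n=S_n-n\eta$. Fix $\nu_1,\dots,\nu_m\in\mathbb R^d$ and let $\lambda=\max_j|\nu_j|$. For levels $x\in(0,\infty)^m$, write $x_*=\min_jx_j$ and
$$
r(y)=\max_j\,(y\cdot\nu_j-x_j),\qquad A=\{r>0\},\qquad T=\inf\{n:S_n\in A\}.
$$
The objects of interest are $u=P(T<\infty)$ and $P^*=P(\,\cdot\mid T<\infty)$. We write $\|Q-P^*\|=\sup_B|Q(B)-P^*(B)|$, where $B$ ranges over all events of the infinite path.

**Assumption 1.** For every $j$, $\eta\cdot\nu_j=-1$ and $P(X\cdot\nu_j>0)>0$.

**Remark 1.** This assumption, in force throughout, excludes only trivial cases. A half space with $X\cdot\nu_j\le0$ a.s. is never entered and may be deleted. If any other half space has $\eta\cdot\nu_j\ge0$, ruin is certain. The value $-1$ is a normalization.

Define
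$$
q(s)=P(s+X\in A),\qquad v(s)=E\,r(s+X)^+=\int_0^\infty P(s+X+t\eta\in A)\,dt .
$$
Abbreviate $q=q(0)$ and $v=v(0)$, and put $\bar q_K=P(r(X)>-K)$. The number $v$ is the one-big-jump approximation to $u$. For the individual half spaces, set
$$
M_j=\sup_n S_n\cdot\nu_j,\qquad u_j=P(M_j>x_j),\qquad v_j=E(X\cdot\nu_j-x_j)^+ ,
$$
and let $M=\max_jM_j$. Since $M<\infty$ a.s., $u\to0$ as $x_*\to\infty$.

### 2.2. Elements of the approximations and main results

#### 2.2.1. Mixture schemes

**Definition 1.** A *mixture scheme* is a law $Q$ on paths generated as follows. While $T>n$, choose $p_n\in[0,1]$ and a distribution on $A$, both as measurable functions of $S_0,\dots,S_n$. With probability $p_n$, draw $S_{n+1}$ from that distribution. Otherwise add an independent copy of $X$. After time $T$ the increments are independent copies of $X$.

The scheme is *standard* if the distribution on $A$ is always that of $S_n+X$ given $S_n+X\in A$, with $p_n=0$ when $q(S_n)=0$.

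Our approximation $\hat P$ is the standard scheme whose transition kernel before time $T$ is
$$
\hat K(s,dy)=p(s)\,P(s+X\in dy\mid s+X\in A)+(1-p(s))\,P(s+X\in dy),\qquad p(s)=\min\Big\{\frac{q(s)}{v(s)},1\Big\},
\tag{1}
$$
with $0/0=0$. This is the kernel that serves as motivation in [7, Section 2.2], before it is modified there.

We also use the *budget scheme*. It is the standard scheme with
$$
p_n=\min\Big\{\frac{q(S_n)}{v-\sum_{k<n}q(S_k)},\,1\Big\}
\tag{2}
$$
for as long as the denominator is positive.

#### 2.2.2. Statement of the main results

**Theorem 1.** *Along any sequence of levels with $x_*\to\infty$, the following are equivalent.*

1. $\|\hat P-P^*\|\to0$.
2. $\|Q-P^*\|\to0$ *for some sequence of mixture schemes $Q$.*
3. $v/u\to1$.
4. $\sum_j|u_j-v_j|=o(v)$.

Condition 4 involves only one-dimensional walks, so it leads to criteria on the law of $X$. We call a function a *subexponential tail* if it agrees, for large arguments, with the tail of a subexponential distribution.

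**Corollary 1.**

(a) *We have $\|\hat P-P^*\|\to0$ as $x_*\to\infty$ if and only if $t\mapsto E(X\cdot\nu_j-t)^+$ is a subexponential tail for every $j$.*

(b) *Let $x=ba$, with $a\in(0,\infty)^m$ fixed. If $v$ is a subexponential tail as a function of $b$, then $\|\hat P-P^*\|\to0$ as $b\to\infty$. The converse holds whenever $\liminf_{b\to\infty} v_j/v>0$ for some $j$.*

Part (a) allows atoms and arbitrary dependence, and it includes lognormal and heavy-tailed Weibull projections. Part (b) contains the setting of [7], where $v$ is regularly varying in $b$.

For the quantitative statement, put
$$
\sigma_t^2=\lambda^2E\big[|X-\eta|^2;|X-\eta|\le t\big],\qquad \beta_t=\lambda E\big[|X-\eta|;|X-\eta|>t\big],
$$
$$
\omega(\ell)=\inf_{t>0}\{\sigma_t\ell^{-1/2}+\beta_t\}.
\tag{3}
$$
The function $\omega$ decreases to $0$, and $\omega(\ell)\le\lambda(E|X-\eta|^2/\ell)^{1/2}$.

**Theorem 2.** *Suppose $v>0$ and $0\le K\le x_*$, and put $\ell=v/\bar q_K$. Then*
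$$
\|\hat P-P^*\|\le(1-v/u)^++P(M>K)+\ell^{-1}+13\,\omega(\ell).
\tag{4}
$$
*If $x_*\to\infty$ and $\bar q_K=o(v)$ for every fixed $K$, then*
$$
\|\hat P-P^*\|=1-\frac vu+o(1)=\inf_Q\|Q-P^*\|+o(1),
\tag{5}
$$
*where the infimum is over all mixture schemes.*

Our last result is in the setting of [7], without the continuity assumption. Let $H(t)=P(|X|>t)$.

**Assumption 2.** $X$ is regularly varying with index $\alpha>1$ and limit measure $\mu$, so that $\mu_b:=P(X/b\in\cdot)/H(b)\to\mu$ vaguely, as in [7, 15]. The levels are $x=ba$, and $\mu(\rho>0)>0$, where $\rho(y)=\max_j(y\cdot\nu_j-a_j)$.

Let $\alpha'=\min(\alpha,2)$. Put $c_b=\sqrt b$ if $E|X|^2<\infty$. Otherwise choose $c_b\to\infty$ with $bE[|X|^2;|X|\le c_b]\sim c_b^2$. Then $c_b$ is regularly varying with index $1/\alpha'$. By the classical functional limit theorem [14, 15], $\Delta_{\lfloor b\,\cdot\rfloor}/c_b$ converges weakly in $D[0,\infty)$ to a centered $\alpha'$-stable Lévy process $L$. This is a Brownian motion when $\alpha\ge2$.

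Let $J(y)$ be the set of indices attaining $\rho(y)$, and define
$$
\bar v=\int\rho^+d\mu,\qquad \Xi=\frac1{\bar v}\int_{\{\rho>0\}}\max_{j\in J(y)}\nu_j\cdot L_{\rho(y)}\,\mu(dy),\qquad \kappa=E\,\Xi^- .
$$
The variable $\Xi$ is integrable because $E|L_t|=t^{1/\alpha'}E|L_1|$. We say there are *no ties* if $J(y)$ is a singleton for $\mu$-a.e. $y$ with $\rho(y)>0$. By homogeneity, $\mu$ charges no hyperplane that misses the origin. Hence there are no ties whenever the $a_j$ are distinct.

**Theorem 3.** *Under Assumptions 1 and 2, the following hold as $b\to\infty$.*

(a) $\|\hat P-P^*\|=O(c_b/b)$.

(b) $\inf_Q\|Q-P^*\|\ge(\kappa+o(1))\,c_b/b$, *the infimum being over all mixture schemes. Moreover, $\kappa>0$ if the law of $L_1$ is not carried by a hyperplane.*

(c) *If there are no ties, then $\inf_Q\|Q-P^*\|=(\kappa+o(1))\,c_b/b$, and the budget scheme attains this.*

**Remark 2.** If $X$ has a finite nonsingular covariance matrix, the error of $\hat P$ is therefore of exact order $b^{-1/2}$. For $d=m=1$, $\nu_1=a_1=1$ and variance $\sigma^2$, we have $\Xi=(\alpha-1)\int_0^\infty(1+t)^{-\alpha}dL_t$. Thus
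$$
\inf_Q\|Q-P^*\|\sim\frac{\sigma(\alpha-1)}{\sqrt{2\pi(2\alpha-1)\,b}} .
$$

**Remark 3.** The lower bounds concern the schemes of Definition 1. They say nothing about kernels that tilt the ordinary steps, as in [5], or whose special steps can miss $A$, as in the modified kernel of [7]. With ties we obtain the order of the error but not the constant. We do not remove the proviso in the converse of Corollary 1(b). Some proviso is to be expected, since a sum of subexponential tails need not be subexponential [13]. Theorem 1 applies in any case.

## 3. Total variation approximations and martingale inequalities

The argument has three parts. We first express the distance through the unconditioned walk and compare $u$ with $v$. We then prove (4). Finally, we reduce the estimation of $u-v$ to single half spaces.

All expectations are under the original law $P$. We write $X'$ for a copy of $X$ independent of the walk, and $E'$ for expectation over $X'$ alone. Given a mixture scheme, put
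$$
G_n=\prod_{k<n}(1-p_k),\qquad \pi_n=G_np_n=G_n-G_{n+1},\qquad \Lambda=\sum_{n<T}q(S_n).
$$
The variable $\Lambda$ does not depend on the scheme, and $E\Lambda=u$.

**Lemma 1.** *Every mixture scheme satisfies*
$$
\|Q-P^*\|\ge E(1-\Lambda/u)^+-u .
\tag{6}
$$
*Every standard scheme satisfies*
$$
1-\|Q-P^*\|\ge E\sum_{n<T}\min\{q(S_n)/u,\ \pi_n\}.
\tag{7}
$$

*Proof.* Consider the law of $(S_0,\dots,S_n)$ on $\{T=n+1\}$. With respect to its $P$-law on $\{T>n\}$, it has density $q(S_n)/u$ under $P^*$ and density $\pi_n+G_{n+1}q(S_n)$ under $Q$. Since $P^*(T<\infty)=1$, the common mass of the two measures satisfies
$$
1-\|Q-P^*\|\le E\sum_{n<T}\min\{q(S_n)/u,\ \pi_n+G_{n+1}q(S_n)\}.
$$
As $\sum\pi_n\le1$, the sum is at most $\min(\Lambda/u,1)+\Lambda$. This gives (6).

For a standard scheme, the conditional law of the remaining path given $T$ and $S_0,\dots,S_{T-1}$ is the same under $Q$ and $P^*$. The display is then an equality, and (7) follows. ∎

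**Lemma 2.** *For $K\ge0$ let $e_K=\min_jP(M_j>K+1)$. This constant is positive and does not depend on $x$, and*
$$
u\ge(1-u)v+(e_K-u)^+\,\bar q_K .
\tag{8}
$$

*Proof.* Positivity follows from Assumption 1. Let
$$
W(y)=\sup_nr(y+S_n)=\max_j(y\cdot\nu_j+M_j-x_j),
$$
so that $\{T=\infty\}=\{W(0)\le0\}$. The sequence $0,X',X'+S_1,\dots$ is a copy of the walk, and $r(0)<0$. Hence $W(X')^+$ and $W(0)^+$ have the same law. Their difference is bounded by $\lambda|X'|$. Truncating both at a high level and using dominated convergence gives
$$
E[W(X')^+-W(0)^+]=0 .
\tag{9}
$$

On $\{W(0)>0\}$ the difference is at least $X'\cdot\nu_i$, where $i$ attains $W(0)$. Given the walk, this has mean $-1$. Therefore $u\ge E[W(X')^+;T=\infty]$.

If $j$ attains $r(X')$, then $W(X')\ge r(X')+M_j$, and so
$$
W(X')^+\ge r(X')^++\mathbf 1\{r(X')>-K,\ M_j>K+1\}.
$$
Conditioning on $X'$ yields (8). ∎

**Lemma 3.** *Let $h_k$ be $\sigma(X_1,\dots,X_k)$-measurable vectors with $|h_k|\le\lambda w_k$. Suppose $\sum w_k\le l_1$ and $\sum w_k^2\le l_2$ for constants $l_1,l_2$. Then, for every $t>0$,*
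$$
E\sup_n\Big|\sum_{k<n}h_k\cdot(X_{k+1}-\eta)\Big|\le2\sigma_t\sqrt{l_2}+2\beta_tl_1 .
$$

*Proof.* Split $X_{k+1}-\eta$ according to whether its norm exceeds $t$, and center both parts. Apply Doob's $L^2$ inequality to the bounded part and the triangle inequality to the other. ∎

### 3.1. The upper bound

**Proposition 1.** *Inequality (4) holds.*

*Proof.* We may assume $\ell>1$. Put $p_n=p(S_n)$ for all $n$, and let $\tau=\inf\{n:\max_jS_n\cdot\nu_j>K\}$. Then $\tau\le T$, $P(\tau<\infty)=P(M>K)$, and $q(S_n)\le\bar q_K$ for $n<\tau$.

*Step 1: reduction to a maximal inequality.* When $G_n>0$, set $Z_n=v(S_n)/(vG_n)$. Since $\pi_nZ_n\le q(S_n)/v$,
$$
\min\{q(S_n)/u,\pi_n\}\ge\min(1,v/u)\,\pi_n\min(1,Z_n).
$$
Let $U$ be uniform on $(0,1)$ and independent of the walk, and put $N=\inf\{n:G_{n+1}<U\}$. Given the walk, $N=n$ has probability $\pi_n$. Define
$$
D=\sup\{(1-Z_n)^+:\ n\le N\wedge\tau,\ n<\infty\}.
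$$
By the strong law of large numbers, $v(S_n)\to0$ a.s. On $\{N=\infty\}$ we have $G_n\ge U$, so $Z_n\to0$. Thus, on $\{\tau=\infty\}$, we have $\mathbf 1\{N<\infty\}\min(1,Z_N)\ge1-D$. Now (7) gives
$$
\|\hat P-P^*\|\le(1-v/u)^++P(M>K)+ED .
\tag{10}
$$

*Step 2: convexity.* Let $j(y)$ be the first index attaining $r(y)$, and put
$$
g(s)=E[\nu_{j(s+X)};\,r(s+X)>0].
$$
Then $v(s+y)\ge v(s)+g(s)\cdot y$ for all $y$. Also $g(s)\cdot\eta=-q(s)$ and $|g(s)|\le\lambda q(s)$.

Condition on $U=z$, so that $N$ is a stopping time. For $k<N\wedge\tau$ we have $G_{k+1}\ge z$. In particular $p_k<1$, so $p_kv(S_k)=q(S_k)$ and $Z_k=(v(S_k)-q(S_k))/(vG_{k+1})$. Consequently
$$
Z_{k+1}\ge Z_k+\frac{g(S_k)\cdot(X_{k+1}-\eta)}{vG_{k+1}} .
$$
Put $\varphi_k=1/\max(1,Z_k)$ and $h_k=\varphi_kg(S_k)/(vG_{k+1})$ for $k<N\wedge\tau$, and $h_k=0$ afterwards. Let $\Gamma_n=\sum_{k<n}h_k\cdot(X_{k+1}-\eta)$.

Multiply the last display by $\varphi_k$ and use $Z_{k+1}\ge\varphi_kZ_{k+1}$ and $\varphi_kZ_k=\min(1,Z_k)$. We obtain
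$$
(1-Z_{k+1})^+\le\big((1-Z_k)^+-(\Gamma_{k+1}-\Gamma_k)\big)^+ .
$$
Since $Z_0=1$, induction gives $(1-Z_n)^+\le\max_{k\le n}(\Gamma_k-\Gamma_n)$ for $n\le N\wedge\tau$. Hence $D\le2\sup_n|\Gamma_n|$.

*Step 3: the weights.* For $k<N\wedge\tau$ we have $|h_k|\le\lambda w_k$, where
$$
w_k=\frac{\varphi_k\,q(S_k)}{vG_{k+1}}=\varphi_kZ_k\frac{p_k}{1-p_k}\le\min\Big\{\frac1{\ell z},\ \frac{p_k}{1-p_k}\Big\}.
$$
If $z\ge1/\ell$, then $w_k\le1$, so $w_k\le\log_2(1+w_k)\le-\log_2(1-p_k)$. Summing over $k<N\wedge\tau$,
$$
\sum w_k\le\log_2(1/z),\qquad \sum w_k^2\le\frac{\log_2(1/z)}{\ell z}.
$$
For $z<1/\ell$ we simply use $D\le1$. Lemma 3 now gives
$$
ED\le\frac1\ell+4\int_0^1\Big(\sigma_t\sqrt{\frac{\log_2(1/z)}{\ell z}}+\beta_t\log_2(1/z)\Big)dz
=\frac1\ell+4\sqrt{\frac{2\pi}{\ln2}}\,\frac{\sigma_t}{\sqrt\ell}+\frac{4\beta_t}{\ln2}.
$$
Both numerical constants are below $13$. Minimize over $t$ and use (10). ∎

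### 3.2. Reduction to single half spaces

Let $T_j$ and $\Lambda_j$ be defined like $T$ and $\Lambda$, with the $j$th half space as the target. Then $E\Lambda_j=u_j$. Put $z_j=X'\cdot\nu_j-x_j$.

**Lemma 4.** *Almost surely,*
$$
\Lambda-v-\sum_j(\Lambda_j-v_j)\le m(v+q)\mathbf 1\{T<\infty\}+mq+\sum_jE'\Big[\max_{n<z_j}|\Delta_n\cdot\nu_j|;\ z_j>0\Big].
\tag{11}
$$
*Consequently, if $v>0$,*
$$
u-v\le\sum_j(u_j-v_j)+m\big[u(v+q)+q+2v\,\omega(v/q)\big].
\tag{12}
$$

*Proof.* Consider the sets of nonnegative integers
$$
I_j=\{n<T_j:S_n\cdot\nu_j+z_j>0\},\qquad F_j=\{n:n<z_j\}.
$$
Then $\Lambda_j=E'|I_j|$ and, since $T\le T_j$, $\Lambda\le E'|\bigcup_jI_j|$. Moreover,
$$
\Big|\bigcup_jI_j\Big|\le\Big|\bigcup_jF_j\Big|+\sum_j|I_j\setminus F_j|=\Big|\bigcup_jF_j\Big|+\sum_j\big(|I_j|-|F_j|+|F_j\setminus I_j|\big).
$$
Here $|F_j|=\lceil z_j^+\rceil$ and $|\bigcup_jF_j|=\lceil\max_jz_j^+\rceil$. Therefore
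$$
\Big|\bigcup_jF_j\Big|-\sum_j|F_j|\le r(X')^+-\sum_jz_j^+ .
$$

Suppose $z_j>0$. Always $|F_j\setminus I_j|\le z_j+1$. If $T=\infty$, then $T_j=\infty$ or $T_j\ge T=\infty$, so every $n\in F_j\setminus I_j$ satisfies $0<z_j-n\le-\Delta_n\cdot\nu_j$. There are at most $1+\max_{n<z_j}|\Delta_n\cdot\nu_j|$ such integers. Applying $E'$ proves (11).

Given $z_j$, Lemma 3 bounds the mean of this maximum by $2\sigma_t\sqrt{z_j}+2\beta_tz_j$. By the Cauchy–Schwarz inequality, $E\sqrt{z_j^+}\le\sqrt{qv}$. Taking expectations in (11) and minimizing over $t$ gives (12). ∎

### 3.3. Proofs of Theorems 1 and 2 and of Corollary 1

Given $\varepsilon\in(0,1)$, the strong law provides $K$, independent of $x$, such that
$$
\Omega=\Big\{\max_jS_n\cdot\nu_j\le K-(1-\varepsilon)n\ \text{ for all }n\Big\}
$$
has probability at least $1-\varepsilon$. For any integrable $Y$ and any $K'\ge0$,
$$
\sum_{n\ge0}P\big(Y>(1-\varepsilon)n-K'\big)\le\frac{EY^++(K'+1)P(Y>-K')}{1-\varepsilon}.
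\tag{13}
$$
Taking $Y=r(X)$ shows that $\Lambda\le(v+(K+1)\bar q_K)/(1-\varepsilon)$ on $\Omega$. By (6), every mixture scheme therefore satisfies
$$
\|Q-P^*\|\ge1-\frac vu-\varepsilon-u-\frac{(K+1)\bar q_K}{u}.
\tag{14}
$$

*Proof of Theorem 2.* Proposition 1 gives (4). By (8), $v/u\le1+o(1)$. If $\bar q_K=o(v)$ for all $K$, then (4) with $K$ large and (14) with $\varepsilon$ small give (5). ∎

*Proof of Theorem 1.* The implication $1\Rightarrow2$ is trivial.

$3\Rightarrow1$. By (8), $\bar q_K=o(v)$ for every $K$. Now apply (5).

$2\Rightarrow3$. By (6) and $E\Lambda=u$,
$$
E|\Lambda/u-1|=2E(1-\Lambda/u)^+\to0 .
\tag{15}
$$
Fix $j$, $K$ and an integer $k$. By Assumption 1 there is an event of positive probability, not depending on $x$, on which $S_n\cdot\nu_j\ge K$ for at least $k$ values of $n$. On its intersection with $\{T=\infty\}$,
$$
\Lambda\ge k\,P(X\cdot\nu_j>x_j-K).
$$
Since $P(T=\infty)\to1$, (15) forces $\limsup P(X\cdot\nu_j>x_j-K)/u\le1/k$. As $j$ and $k$ are arbitrary, $\bar q_K=o(u)$ for every $K$. Now (14) gives $\liminf v/u\ge1$, and (8) gives the reverse bound.

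$2\Rightarrow4$. We may use (15), $v\sim u$, and $\bar q_K=o(u)$ for all $K$. Take $\varepsilon$, $K$ and $\Omega$ as above, and note that $P(M>K)\le\varepsilon$. The strong Markov property at $T$ gives
$$
u_j\le P(T<\infty,\ S_T\cdot\nu_j>x_j-K)+\varepsilon u .
$$
The probability on the right is the mean of
$$
\sum_{n<T}E'\,\mathbf 1\{S_n+X'\in A,\ S_n\cdot\nu_j+z_j>-K\}.
$$
This sum never exceeds $\Lambda$. On $\Omega$ it is at most $(v_j+(2K+1)\bar q_{2K})/(1-\varepsilon)$, by (13). Also $E[\Lambda;\Omega^c]\le\varepsilon u+o(u)$, by (15). Hence
$$
u_j\le\frac{v_j}{1-\varepsilon}+2\varepsilon u+o(u).
$$
Lemma 2 for a single half space gives $u_j\ge(1-u_j)v_j$. Letting $\varepsilon\to0$ proves 4.

$4\Rightarrow3$. Lemma 2 for each half space, with $K=0$, gives $P(X\cdot\nu_j>x_j)=o(v)$. Thus $q=o(v)$. Then (12) gives $u\le(1+o(1))v$, and (8) gives the reverse bound. ∎

For the corollary we use two known facts.

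* **(F1)** Let a real walk have integrable increments $\xi$ with $E\xi<0<P(\xi>0)$. Its supremum exceeds $t$ with probability asymptotic to $E(\xi-t)^+/|E\xi|$ if and only if $E(\xi-t)^+$ is a subexponential tail [17, 12].
* **(F2)** A subexponential tail $f$ is long-tailed, that is, $f(t+1)\sim f(t)$. A long-tailed tail lying between two positive multiples of a subexponential tail is subexponential [10, Chapter 3].

*Proof of Corollary 1.* (a) If all the tails are subexponential, (F1) gives condition 4. Conversely, suppose condition 4 holds along every sequence. Let $x_j\to\infty$, and take the other levels so large that $v\le v_j+u_j$. Then $u_j\sim v_j$, and (F1) applies.

(b) Write $V(b)$ for $v$, and suppose $V$ is a subexponential tail. Since $V(b-1)-V(b)\ge q\min_ja_j$, we have $q=o(v)$.

Fix $j$ and $\varepsilon\in(0,1)$. Put $\xi=X\cdot\nu_j$ and $h(t)=V(t/a_j)$. The function $h$ is convex and decreases to $0$. Let $h'$ be its right derivative. For large $t_0$, let $\tilde\xi$ have tail
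$$
\tilde F(t)=\begin{cases}P(\xi>t)+\varepsilon|h'(t)|,&t\ge t_0,\\ \max\{P(\xi>t),\tilde F(t_0)\},&t<t_0.\end{cases}
$$
Then $\tilde\xi$ dominates $\xi$ stochastically, and for $t_0$ large enough
$$
E\tilde\xi-E\xi\le\varepsilon h(t_0)+t_0\tilde F(t_0)\le\varepsilon .
$$
For $t\ge t_0$ we have $E(\tilde\xi-t)^+=E(\xi-t)^++\varepsilon h(t)$. This lies between $\varepsilon h(t)$ and $(1+\varepsilon)h(t)$. It is long-tailed, because $h$ is long-tailed and $q=o(v)$ gives $P(\xi>t)=o(h(t))$. By (F2) and (F1),
$$
u_j\le(1+o(1))\,\frac{v_j+\varepsilon v}{1-\varepsilon}.
$$
Together with $u_j\ge(1-u_j)v_j$, this proves condition 4.

For the converse, condition 4 and $\liminf v_j/v>0$ give $u_j\sim v_j$. So $v_j$ is a subexponential tail in $b$, by (F1). With $K=\max_ia_i$, condition 3 and (8) give $V(b-1)-V(b)\le K\bar q_K=o(v)$. Thus $V$ is long-tailed and comparable to $v_j$, and (F2) completes the proof. ∎

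## 4. A limit theorem and the sharp rate

Assumption 2 is in force from now on, and $C$ denotes constants independent of $b$. Fix $\gamma\in(1/\alpha',1)$ and put
$$
B_b=\lambda\sup_n\frac{|\Delta_n|}{c_b(1+n/b)^\gamma}.
$$
Lemmas 5 and 6 in the Appendix show that $(B_b)$ is uniformly integrable and that, with $K=x_*/2$,
$$
v\sim\bar v\,bH(b),\qquad \bar q_K=O(H(b)),\qquad \omega(b)=O(c_b/b),
\tag{16}
$$
$$
u\le P(M>K)=o(c_b/b),\qquad (u_j-v_j)^+=o(v\,c_b/b).
\tag{17}
$$

Lemma 1 suggests studying the fluctuations of $\Lambda$. Define
$$
Y_b=\frac b{c_b}\,\frac{\Lambda-v}{v},\qquad Y_{b,j}=\frac b{c_b}\,\frac{\Lambda_j-v_j}{v},\qquad \Xi_j=\frac1{\bar v}\int_{\{y\cdot\nu_j>a_j\}}\nu_j\cdot L_{y\cdot\nu_j-a_j}\,\mu(dy).
$$

**Proposition 2.** *We have*
$$
Y_b\ge-CB_b-(b/c_b)\mathbf 1\{T<\infty\}.
\tag{18}
$$
*Every sequence $b\to\infty$ has a subsequence along which the walks can be coupled with $L$ so that, almost surely, $\limsup Y_b\le\Xi$ and $Y_{b,j}\to\Xi_j$ for all $j$. If there are no ties, then also $Y_b\to\Xi$.*

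*Proof.* Let $N_b(y)$ count the integers $n\ge0$ with $r(S_n+by)>0$. On $\{T=\infty\}$,
$$
\Lambda-v=H(b)\int\big(N_b(y)-b\rho(y)^+\big)\,\mu_b(dy).
\tag{19}
$$
By the definition of $B_b$,
$$
|r(S_n+by)-(b\rho(y)-n)|\le B_bc_b(1+n/b)^\gamma .
\tag{20}
$$
If $\rho(y)>0$, every $n<b\rho(y)-B_bc_b(1+\rho(y))^\gamma$ is therefore counted. Since $\int_{\{\rho>0\}}(1+\rho)\,d\mu_b$ is bounded, (18) follows from (19) and (16).

*Domination.* Let $\varepsilon_0=\frac12\min(1,a_1,\dots,a_m)$, and suppose $\varepsilon_b:=B_bc_b/b\le\varepsilon_0$. By (20), each counted $n$ satisfies
$$
n(1-\varepsilon_b)<b(\rho(y)+\varepsilon_b).
\tag{21}
$$
So $N_b(y)=0$ when $\rho(y)\le-\varepsilon_0$. Taking $y=0$ shows that $T=\infty$. For other $y$, each counted $n$ satisfies $1+n/b\le2(1+\rho(y)^+)$. Using (20) again, for large $b$,
$$
c_b^{-1}|N_b(y)-b\rho(y)^+|\le(2B_b+1)(1+\rho(y)^+)^\gamma\,\mathbf 1\{\rho(y)>-\varepsilon_0\}.
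\tag{22}
$$

*Pointwise limits.* By tightness and Skorokhod's representation, along a subsequence we may assume that $\Delta_{\lfloor b\,\cdot\rfloor}/c_b\to L$ and that $B_b$ converges, both almost surely. Fix such a realization, so that $\varepsilon_b\to0$. Let $y_b\to y$.

If $\rho(y)<0$, then $N_b(y_b)=0$ eventually, by (21).

Suppose $\rho(y)>0$ and $L$ is continuous at $\rho(y)$. By (20) and (21), only the integers within $O(c_b)$ of $b\rho(y_b)$ are in doubt: the earlier ones are counted and the later ones are not. Uniformly over the doubtful $n$, we have $\Delta_n=c_b(L_{\rho(y)}+o(1))$, and the indices outside $J(y)$ do not attain $r(S_n+by_b)$. Thus
$$
r(S_n+by_b)\le b\rho(y_b)-n+c_b\Big(\max_{j\in J(y)}\nu_j\cdot L_{\rho(y)}+o(1)\Big),
$$
with equality when $J(y)$ is a singleton. It follows that
$$
\limsup\frac{N_b(y_b)-b\rho(y_b)}{c_b}\le\max_{j\in J(y)}\nu_j\cdot L_{\rho(y)},
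$$
with convergence to this value in the singleton case.

The remaining $y$ form a $\mu$-null set. Indeed, $L$ has countably many jumps, and each set $\{\rho=t\}$ with $t\ge-\varepsilon_0$ lies in finitely many hyperplanes that miss the origin.

*Integration.* On $\{\rho>-\varepsilon_0\}$, the finite measures $\mu_b$ converge weakly to $\mu$. Normalize them and represent them by almost surely convergent random vectors. Since $\gamma<1$, the right side of (22) is uniformly integrable. The reverse Fatou lemma, applied to (19), gives $\limsup Y_b\le\Xi$. Without ties, uniform integrability gives $Y_b\to\Xi$. The same argument for a single half space gives $Y_{b,j}\to\Xi_j$. ∎

*Proof of Theorem 3.* (a) Take $K=x_*/2$. By (16), $v/q\ge v/\bar q_K\ge b/C$. Then (12), (16) and (17) give $u-v\le Cv\,c_b/b$. Every term of (4) is therefore $O(c_b/b)$.

(b) Since $u\ge(1-u)v$,
$$
\frac b{c_b}(1-\Lambda/u)^+\ge\Big(Y_b+\frac{bu}{c_b}\Big)^- .
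$$
The lower bound follows from (6), (17), Proposition 2 and Fatou's lemma.

Suppose that the law of $L_1$ is not carried by a hyperplane, and let $\psi(y)=\max_j\nu_j\cdot y$. Since $EL_1=0$, the origin is interior to the convex hull of the support of $L_1$. As $\psi(\eta)=-1$, some average of finitely many support points has $\psi<0$. So $P(\psi(L_k)<0)>0$ for some integer $k$. By self-similarity, there are $\delta,C_0>0$ such that
$$
P\Big(\psi(L_1)\le-\delta,\ \sup_{t\le1}\psi(L_t)\le C_0\Big)>0 .
$$
For any integer $k\ge1$, repeat this event, rescaled, on $k$ consecutive intervals of length $1/k$. Since $\psi$ is subadditive, with positive probability we have $\psi(L_t)\le C_0$ on $[0,1]$ and $\psi(L_1)\le-\delta k^{1-1/\alpha'}$. On that event,
$$
\bar v\,\Xi\le C_0\,\mu(0<\rho\le1)-\delta k^{1-1/\alpha'}\mu(\rho>1)+\int_{\{\rho>1\}}\psi(L_{\rho(y)}-L_1)\,\mu(dy).
$$
The last integral is finite, independent of the event, and does not depend on $k$. Also $\mu(\rho>1)>0$ by homogeneity. Taking $k$ large gives $P(\Xi<0)>0$, that is, $\kappa>0$.

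(c) We first show that $(u/v-1)^+=o(c_b/b)$. The last term in (11) is at most $CB_bc_bH(b)$, so
$$
Y_b-\sum_jY_{b,j}\le C(1+B_b)+C(b/c_b)\mathbf 1\{T<\infty\}.
$$
The right side is uniformly integrable, since $bu/c_b\to0$. Without ties, $\Xi$ is linear in $L$, so $E\Xi=E\Xi_j=0$. Proposition 2 and the reverse Fatou lemma give
$$
\limsup E\Big(Y_b-\sum_jY_{b,j}\Big)\le0 .
$$
By (17), $\limsup EY_{b,j}\le0$. Since $EY_b=(b/c_b)(u/v-1)$, the claim follows.

For the budget scheme (2), $G_n=(1-\sum_{k<n}q(S_k)/v)^+$. Hence $\pi_n\le q(S_n)/v$ and $\sum_{n<T}\pi_n=\min(1,\Lambda/v)$. By (7),
$$
\|Q-P^*\|\le(1-v/u)^++E(1-\Lambda/v)^+=\frac{c_b}{b}\big(o(1)+EY_b^-\big).
$$
By (18), the variables $Y_b^-$ are uniformly integrable, so $EY_b^-\to\kappa$. Part (b) supplies the matching lower bound. ∎

## Appendix: Some estimates for regularly varying increments

We use Karamata's theorem and Potter's bounds [4] without further comment. Let
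$$
s(b)=\int_0^b(1+t)H(t)\,dt .
$$
This function is regularly varying with index $(2-\alpha)^+$, which is less than $1/\alpha'$. Therefore
$$
b^2H(b)=O(s(b)),\qquad s(b)=o(c_b).
\tag{23}
$$

**Lemma 5.** *The estimates (16) hold. For $\theta\in(1,\alpha')$, $EB_b^\theta$ is bounded as $b\to\infty$.*

*Proof.* We have $v=bH(b)\int\rho^+d\mu_b$. The integral tends to $\bar v$, because $\rho(y)\le\lambda|y|$ and $\alpha>1$. For $K=x_*/2$, we have $\bar q_K\le H(x_*/(2\lambda))=O(H(b))$.

The definition of $c_b$ gives $bE[|X|^2;|X|\le c_b]=O(c_b^2)$, and hence $bH(c_b)=O(1)$. Taking $t=c_b$ in (3) yields $\omega(b)=O(c_b/b)$.

To bound $\max_{n\le k}|\Delta_n|$, split the increments according to whether their norm exceeds $c_k$, and center both parts. The sum of the $k$ bounded parts has second moment $O(c_k^2)$. By the von Bahr–Esseen inequality, the sum of the other parts has $\theta$th moment at most
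$$
CkE[|X|^\theta;|X|>c_k]=O(c_k^\theta).
$$
Doob's inequality gives $\|\max_{n\le k}|\Delta_n|\|_{L^\theta}\le Cc_k$.

Choose $\gamma'\in(1/\alpha',\gamma)$. Splitting the supremum in $B_b$ into dyadic blocks,
$$
\|B_b\|_{L^\theta}\le C\sum_{i\ge0}2^{-i\gamma}\,\frac{c_{2^ib}}{c_b}\le C\sum_{i\ge0}2^{-i(\gamma-\gamma')}<\infty .\qquad∎
$$

**Lemma 6.** *For every $j$, $P(M_j>t)\le C(1+t)H(t)$ for $t\ge0$, and $u_j-v_j\le CH(b)s(b)$. In particular, (17) holds.*

*Proof.* Put $\xi=X'\cdot\nu_j$, so that $P(|\xi|>t)\le CH(t)$ for $t\ge0$. We first prove, by the usual ladder height argument, that
$$
P(t<M_j\le t+1)\le CH(t),\qquad t\ge0 .
\tag{24}
$$

Let $R$ be the expected occupation measure of $S_n\cdot\nu_j$ before its first entrance into $(0,\infty)$. It is carried by $(-\infty,0]$. By transience, it is uniformly bounded on intervals of length one. The ascending ladder height has a defective law $\chi$, of total mass $\vartheta<1$, and
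$$
\chi(t,t+1]=\int P(\xi\in dw)\,R(t-w,t+1-w]\le CP(\xi>t)\le CH(t).
$$
If $k$ ladder heights sum to more than $t$, one of them exceeds $t/k$. Conditioning on the others,
$$
\chi^{*k}(t,t+1]\le k\vartheta^{k-1}\sup_{w\ge t/k}\chi(w,w+1]\le Ck^{\alpha+2}\vartheta^{k-1}H(t).
$$
The law of $M_j$ is $(1-\vartheta)\sum_{k\ge0}\chi^{*k}$, so (24) follows. Summing (24) over unit intervals gives the first assertion.

Write $z=x_j$. For a single half space, identity (9) reads
$$
u_j=E[(\xi+M_j-z)^+;M_j\le z]+E[(-\xi-(M_j-z))^+;M_j>z].
$$
Therefore
$$
u_j-v_j\le\int_0^zP(\xi>z-t)\,P(t<M_j\le z)\,dt+\int_0^\infty P(-\xi>t)\,P(z<M_j\le z+t)\,dt .
$$

In the first integral, the integrand is at most $CH(z)(1+t)H(t)$ for $t\le z/2$. By (24), it is at most $CH(z-t)(1+z-t)H(z)$ for $t>z/2$.

In the second integral, the integrand is at most $CH(t)(1+t)H(z)$ for $t\le z$, and at most $CH(t)\,zH(z)$ for $t>z$.

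Each of the four pieces is $O(H(z)s(z))$, which proves the second assertion. Finally, (17) follows from the two assertions, (16) and (23). ∎
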